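\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\LIE}{\widehat{\mathcal{D}^N}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\es}{\varepsilon}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\title{\large\bf A Short Proof of the Classification of Quasifinite Modules\\
over Lie Algebras of Matrix Differential Operators on the Circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Su's classification of the
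irreducible quasifinite modules and the indecomposable uniformly bounded
modules over the central extension of the Lie algebra of $N\times N$ matrix
differential operators on the circle. The proof treats all $N$ at once and
uses only linear algebra and the Chinese remainder theorem.
\end{abstract}

\section{INTRODUCTION}

The Lie algebra $\DD^N$ of matrix differential operators on the circle
underlies the general Lie conformal algebra $gc_N$ \cite{K}. Its central
extension $\LIE$ is the matrix version of $\mathcal{W}_{1+\infty}$.

Since the homogeneous components of $\LIE$ have infinite dimension, it is a
strong restriction on a graded module to be quasifinite, that is, to have
finite dimensional components. The irreducible highest weight modules with
this property were found by Kac and Radul \cite{KR} for $N=1$ and by
Boyallian, Kac, Liberati and Yan \cite{BKLY} in general. Su \cite{S2}
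completed the list of irreducible quasifinite modules and also determined the
indecomposable uniformly bounded ones (Theorem \ref{main} below).

Su's proof rests on the case $N=1$ in \cite{S1}, which uses the theory of
Virasoro modules \cite{M}, the unboundedness of highest weight modules, and a
long elimination among unknown matrices. Two further matrix computations in
\cite{S2} pass to general $N$ and show that the center acts by scalars.
Recently H.~Chen, Y.~Chen, Liu and Su \cite{CCLS} found an argument without
the Virasoro algebra. It classifies the irreducible modules in the scalar
case, and does so for all the subalgebras $\DD^1p(D)$, which we do not
consider. They expand the action in Taylor coefficients, verify that these
yield a representation of a sum of copies of $sl_\infty$, and prove that this
representation is integrable. The Weyl group then produces $n^2$ weights in
$O(n)$ degrees, unless each nonzero weight is that of a natural module or of
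its dual. Finally the action is reassembled from its coefficients.

In this paper we prove the whole of Su's theorem, using none of these results.
We keep the quadratic count of \cite{CCLS}, but apply it directly to the
generalized weights of the degree zero subalgebra. The action of $sl_\infty$,
its integrability and its Weyl group are replaced by one observation: if a
weight does not vanish on $[a,b]$, then $a$ has a nonzero component into or
out of its weight space. Once the weights are known, the Chinese remainder
theorem splits the commutation relation into two halves, each of which says
that the action is associative. Neither step needs irreducibility, so the
indecomposable modules and the action of the center require no separate
treatment.

\section{NOTATION AND MAIN THEOREM}

Fix $N\ge1$ and put $D=t\frac{d}{dt}$. Let $\DD^N_{\rm as}$ be the associative
algebra $\C[t,t^{-1}]\otimes\C[D]\otimes gl_N$ with product
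\[
(t^if(D)A)(t^kg(D)B)=t^{i+k}f(D+k)g(D)AB .
\]
We write $I$ for its identity, $E_{p,q}$ for the matrix units, and $\DD^N$ for
the associated Lie algebra. The central extension $\LIE=\DD^N\oplus\C C$ has
bracket $[a,b]=ab-ba+\psi(a,b)C$, where
\[
\psi(t^i[D]_jA,\,t^k[D]_lB)=\delta_{i,-k}(-1)^jj!\,l!\binom{i+j}{j+l+1}\tr(AB)
\]
and $[D]_j=D(D-1)\cdots(D-j+1)$. For brevity put $R=\DD^N_{\rm as}$ and
$L=\LIE$. Both are $\Z$-graded by
\[
\deg(t^kD^jE_{p,q})=kN+p-q,\qquad \deg C=0 .
\]
Apart from its compatibility with this grading, we need only two facts about
the cocycle: $L_0$ is commutative (so $I$ is central), and $[t,t^{-1}]=NC$.

\begin{definition}
A graded $L$-module $V=\bigoplus_{j\in\Z}V_j$ is \emph{quasifinite} if every
$\dim V_j$ is finite, \emph{uniformly bounded} if these dimensions are
bounded, and \emph{of the intermediate series} if they are at most $1$. It is
\emph{trivial} if $LV=0$. A \emph{highest} (resp.\ \emph{lowest})
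\emph{weight vector} is a homogeneous common eigenvector of $L_0$ killed by all
$L_i$ with $i>0$ (resp.\ $i<0$). A module generated by such a vector is a
\emph{highest} (resp.\ \emph{lowest}) \emph{weight module}.
\end{definition}

No element of $L_0$ is assumed to act semisimply. We identify modules that
differ by a shift of the grading.

Let $m\ge1$ and let $\alpha$ be an indecomposable linear transformation of
$\C^m$, that is, one with a single Jordan block. The modules $V(m,\alpha)$ and
$\ol V(m,\alpha)$ both have underlying space
$\C[t,t^{-1}]\otimes\C^N\otimes\C^m$. The element $C$ acts by zero, and
$t^if(D)A$ sends $t^k\otimes v\otimes w$ to
\begin{align}
 t^{i+k}\otimes Av\otimes f(k+\alpha)w &\qquad\text{in }V(m,\alpha),
 \label{nat}\\
 -t^{i+k}\otimes A^{\rm T}v\otimes f(-i-k-\alpha)w
 &\qquad\text{in }\ol V(m,\alpha).
\end{align}
If $e_1,\dots,e_N$ is the standard basis of $\C^N$, then
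$t^k\otimes e_p\otimes\C^m$ has degree $kN+p$ in the first module and $kN-p$
in the second. For $m=1$ we write $V(\alpha)$ and $\ol V(\alpha)$.

The \emph{graded dual} of a quasifinite module $V$ has components
$(V_{-j})^*$ and action $(a\xi)(v)=-\xi(av)$. The pairing
\begin{equation}\label{dual}
\langle t^k\otimes v\otimes w,\ t^l\otimes v'\otimes w'\rangle
=\delta_{k,-l}\,(v^{\rm T}v')(w^{\rm T}w')
\end{equation}
identifies $\ol V(m,-\alpha^{\rm T})$ with the graded dual of $V(m,\alpha)$.

\begin{theorem}[Su \cite{S2}]\label{main}
{\rm(i)} Every irreducible quasifinite $\LIE$-module is a highest weight
module, a lowest weight module, or a module of the intermediate series. The
nontrivial modules of the intermediate series are the $V(\alpha)$ and the
$\ol V(\alpha)$ with $\alpha\in\C$.

{\rm(ii)} Every nontrivial indecomposable uniformly bounded $\LIE$-module is
isomorphic to $V(m,\alpha)$ or $\ol V(m,\alpha)$, with $m\ge1$ and $\alpha$ an
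indecomposable linear transformation of $\C^m$.
\end{theorem}

All submodules and decompositions in the proof are graded. Hence
``irreducible'' and ``indecomposable'' may be read in either the graded or the
ungraded sense.

\section{PROOF OF THEOREM 2.2}

Brackets are taken in $L$ and products in $R$. We write $a\mapsto\bar a$ for
the projection $L\to R$, and $\rho$ for the action of $L$ on a module. Note
that $L_k=R_k$ for $k\ne0$.

We begin with a notation that makes all $N$ look alike. Regard
$f=\sum_pf_p(D)E_{p,p}\in R_0$ as the function $f(s,p)=f_p(s)$ on
$X=\C\times\{1,\dots,N\}$. The maximal ideals of $R_0$ are the
$\mm_x=\{f\mid f(x)=0\}$, $x\in X$. The rules
\[
(s,p)+1=(s,p+1)\quad(p<N),\qquad (s,N)+1=(s+1,1)
\]
define a free action of $\Z$ on $X$. Put $(\tau f)(x)=f(x+1)$. For $k\ne0$ the
operator $\tau^k-1$ is surjective on $R_0$, because it is a factor of the
surjective operator $\tau^{kN}-1\colon f(D)\mapsto f(D+k)-f(D)$.

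The usual cyclic element $u=E_{2,1}+\dots+E_{N,N-1}+tE_{1,N}$ has degree $1$
and satisfies $u^N=t$ and $fu=u\,\tau f$. Therefore
\begin{equation}\label{skew}
R_k=u^kR_0,\qquad (u^kf)(u^lg)=u^{k+l}(\tau^lf)g\qquad(f,g\in R_0).
\end{equation}
For $k\ge1$ define $h_k\colon R_0\to L_0$ by $h_k(f)=[u^kf,u^{-k}]$. Bracketing
$u^{k+1}g$ with the commuting elements $u^{-1}$ and $u^{-k}$, in the two
possible orders, gives $h_k((\tau^{-1}-1)g)=h_1((\tau^{-k}-1)g)$. Since
$\tau^{-1}-1$ is surjective,
\begin{equation}\label{sum}
h_k=h_1\circ(1+\tau^{-1}+\dots+\tau^{-(k-1)}).
\end{equation}
As $h_N(I)=[t,t^{-1}]=NC$, it follows that $[u^k,u^{-k}]=kC$. Moreover
$[u^if,u^k]\equiv u^{i+k}(\tau^k-1)f$ modulo $\C C$. Hence
\begin{equation}\label{onto}
[L_i,u^k]=L_{i+k}\qquad(i,k\in\Z,\ k\ne0).
\end{equation}

The proof now takes four lemmas. The first is Lemma 3.1 of \cite{S2}, and the
use of $\ad t$ in it is Su's idea. We apply it to a vector of large degree,
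which makes the Poincar\'e--Birkhoff--Witt argument of \cite{S1,CCLS}
unnecessary.

\begin{lemma}\label{bounded}
An irreducible quasifinite module $V$ with no highest weight vector and no
lowest weight vector is uniformly bounded.
\end{lemma}

\begin{proof}
It suffices to show that $\rho(t)$ and $\rho(t^{-1})$ are injective, for then
$\dim V_j=\dim V_{j+N}$ for all $j$. Suppose that $T=\rho(t)$ is not
injective. Since $\ad t$ is locally nilpotent on $L$, the vectors killed by a
power of $T$ form a graded submodule, which must be $V$. Choose $n$ such that
$T^nV_r=0$ for $0\le r<N$.

The degrees of $V$ are not bounded above, since a top component would contain
a highest weight vector. Applying a suitable power of $T$ to a vector of large
degree, we find $0\ne w\in V_j$ with $j\ge nN$ and $Tw=0$. Given $i\ge0$, write
$i+j=kN+r$ with $0\le r<N$. Then $k\ge n$, and \eqref{onto} gives
\[
L_iw=\bigl((\ad t)^kL_{r-j}\bigr)w=T^kL_{r-j}w\subset T^kV_r=0 .
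\]
So $w$ is a highest weight vector, a contradiction. The same argument with
degrees reversed applies to $t^{-1}$.
\end{proof}

For a quasifinite module $V$, let $V_j=\bigoplus_{\lambda\in L_0^*}V_j^\lambda$
be the decomposition into generalized eigenspaces of $L_0$. We call $\lambda$
a \emph{weight} of $V_j$, and of $V$, if $V_j^\lambda\ne0$. For $x\in X$ define
$\es_x\in L_0^*$ by $\es_x(h)=\bar h(x)$. These forms are linearly independent.

The next lemma says that the $\es_{x+k}-\es_x$ play the part of roots. The
appearance of an ideal in its proof goes back to \cite{KR}; compare also
\cite[Lemma 2.3]{CCLS}.

\begin{lemma}\label{root}
Let $V$ be quasifinite and $k\ne0$. Fix $j,\lambda,\mu$, and for $f\in R_0$ let
$\beta(f)\colon V_j^\lambda\to V_{j+k}^\mu$ be the corresponding component of
$\rho(u^kf)$. If $\beta\ne0$, then $\mu-\lambda=\es_{x+k}-\es_x$ for a unique
$x\in X$, and $\beta$ vanishes on a power of $\mm_x$.
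\end{lemma}

\begin{proof}
Let $h\in L_0$ and $g=(\tau^k-1)\bar h$. Then $[h,u^kf]=u^kgf$, so
\[
\beta(gf)=\rho(h)\beta(f)-\beta(f)\rho(h).
\]
Every $g\in R_0$ arises in this way, so $J=\ker\beta$ is an ideal. It is proper
and has finite codimension. On ${\rm Hom}(V_j^\lambda,V_{j+k}^\mu)$, the
commutator with $\rho(h)$ has the single eigenvalue $(\mu-\lambda)(h)$. The same
is therefore true of multiplication by $g$ on $R_0/J$. If $\mm_x\supset J$,
then $g(x)=(\es_{x+k}-\es_x)(h)$ is an eigenvalue of this multiplication. Thus
$\mu-\lambda=\es_{x+k}-\es_x$, and this equation determines $x$. So the finite
dimensional algebra $R_0/J$ is local, and $J$ contains a power of $\mm_x$.
\end{proof}

A linear form $\phi$ on $R_0$ is a \emph{distribution supported in} a finite
set $S\subset X$ if it kills all functions vanishing to sufficiently high order
on $S$. By the Chinese remainder theorem it then has a unique expression
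\[
\phi(f)=\sum_{x\in X}(\phi_xf)(x),\qquad \phi_x\in\C[d/dD],\qquad
\phi_x=0\ \text{ for }x\notin S .
\]
We call the $\phi_x$ its \emph{coefficients} and $\{x\mid\phi_x\ne0\}$ its
\emph{support}. Note that $(\phi\circ\tau^{-i})_x=\phi_{x+i}$. Distributions
are extended to $L_0$ by $\phi(C)=0$.

\begin{lemma}\label{weights}
Every weight of a uniformly bounded module $V$ is $0$ or $\pm\es_x$ for some
$x\in X$.
\end{lemma}

\begin{proof}
Suppose that $\dim V_i\le K$ for all $i$, and let $\lambda$ be a weight of
$V_j$.

\emph{Step 1: neighboring weights.} For $k\ge1$ let $S_k$ be the set of
$x\in X$ such that, for at least one choice of sign,
\begin{equation}\label{move}
\lambda\pm(\es_{x+k}-\es_x)\ \text{ is a weight of }\ V_{j\pm k}.
\end{equation}
Then $|S_k|\le2K$. Let $f$ vanish to high order on $S_k$. By Lemma \ref{root},
all components of $\rho(u^kf)$ into or out of $V_j^\lambda$ are zero. Hence
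$h_k(f)=[u^kf,u^{-k}]$, which preserves $V_j^\lambda$, acts on it by zero. Thus
$\lambda\circ h_k$ is a distribution supported in $S_k$.

Put $\phi=\lambda\circ h_1$ and $\lambda_x=\sum_{i\ge1}\phi_{x-i}$, a finite
sum. By \eqref{sum}, the coefficient of $\lambda\circ h_k$ at $x$ is
$\phi_x+\dots+\phi_{x+k-1}=\lambda_{x+k}-\lambda_x$. Therefore
\begin{equation}\label{exchange}
\lambda_{x+k}\ne\lambda_x\quad\Longrightarrow\quad
\text{\eqref{move} holds for some sign.}
\end{equation}

\emph{Step 2: $\lambda$ is a distribution with coefficients $\lambda_x$.} For
fixed $x$, the sequence $\lambda_{x+i}$ is zero for $i\le-r$ and constant for
$i\ge r$, if $r$ is large. If the constant were nonzero, then by
\eqref{exchange} the set $S_k$ would contain all $x+i$ with $r-k\le i\le-r$.
For large $k$ this contradicts $|S_k|\le2K$. Also $\lambda_x=0$ on every
$\Z$-orbit that misses $S_1$. So only finitely many $\lambda_x$ are nonzero,
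and they are the coefficients of a distribution $\lambda'$. Now
$\lambda'\circ h_1=\lambda'\circ(\tau^{-1}-1)$ has coefficients
$\lambda_{x+1}-\lambda_x=\phi_x$, so it equals $\lambda\circ h_1$. Since
$h_1(R_0)=L_0$ by \eqref{onto}, we get $\lambda=\lambda'$.

\emph{Step 3: counting} (compare the proof of \cite[Theorem 4.1]{CCLS}).
Suppose that $\lambda$ is not of the asserted form. Let $S$ be its support and
fix $x\in S$. Take any $n$ so large that $(S+i)\cap S=\emptyset$ for all $i>n$.

For each $k$ with $n<k\le2n$ we have $\lambda_{x+k}=0\ne\lambda_x$, so
\eqref{exchange} provides a weight $\mu=\lambda\pm(\es_{x+k}-\es_x)$ of
$V_{j\pm k}$. As $\lambda\ne\pm\es_x$, we can choose $y=y(k)\in S$ with
$\mu_y\ne0$. For each $l$ with $3n<l\le4n$, the point $y+l$ lies outside
$S\cup\{x+k\}$, so $\mu_{y+l}=0$. Steps 1 and 2, applied to $\mu$, provide a
weight
\[
\nu_{k,l}=\lambda\pm(\es_{x+k}-\es_x)\pm(\es_{y+l}-\es_y)
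\]
(the two signs are unrelated) of some $V_i$ with $|i-j|\le6n$.

Outside $S$, the support of $\nu_{k,l}$ consists exactly of $x+k$ and
$y(k)+l$. An equality $x+k=y(k')+l'$ is impossible, since $l'-k>n$. So
$\nu_{k,l}$ determines $k$, and then $l$. We have found $n^2$ distinct weights
in $12n+1$ degrees. Hence $n^2\le(12n+1)K$, which is false for large $n$.
\end{proof}

\begin{lemma}\label{assoc}
Let $V$ be a quasifinite module all of whose weights have the form $\es_x$.
Then $\rho(C)=0$, $\rho(I)=1$, and $\rho(a)\rho(b)=\rho(ab)$ for all
$a,b\in R$.
\end{lemma}

\begin{proof}
For $k\ne0$, the equation $\es_y-\es_x=\es_{z+k}-\es_z$ forces $z=x$ and
$y=x+k$. So by Lemma \ref{root}, $\rho(u^kf)$ maps $V_j^{\es_x}$ into
$V_{j+k}^{\es_{x+k}}$, and kills $V_j^{\es_x}$ if $f$ lies in a high power of
$\mm_x$.

Let $v\in V_j^{\es_x}$, $a=u^kf$ and $b=u^lg$, where $k$, $l$ and $k+l$ are
nonzero. Write the commutation relation as
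\[
\rho(a)\rho(b)v-\rho(ab)v=\rho(b)\rho(a)v-\rho(ba)v,
\]
and regard both sides as linear functions of $f$. Here
$ab=u^{k+l}(\tau^lf)g$ and $ba=u^{k+l}(\tau^kg)f$. For large $n$, both terms on
the left vanish if $f\in\mm_{x+l}^n$, and both terms on the right vanish if
$f\in\mm_x^n$. Since $\mm_{x+l}^n+\mm_x^n=R_0$, both sides are always zero.
Thus
\begin{equation}\label{generic}
\rho(a)\rho(b)=\rho(ab)\qquad(a\in R_k,\ b\in R_l;\ \ k,\,l,\,k+l\ne0).
\end{equation}

It follows that
\begin{equation}\label{far}
\rho(a)\rho(c)=\rho(\bar ac)\qquad(a\in L_k,\ c\in R_n,\ |n|\ge|k|+2).
\end{equation}
Indeed, for $k\ne0$ this is a case of \eqref{generic}. For $k=0$, write
$a=[a',u^{-1}]$ with $a'\in R_1$ and apply \eqref{generic} twice to each term.

Now let $a,b\in R$ be any homogeneous elements. By \eqref{far}, the operators
$\rho(C)$, $\rho(I)-1$ and $\rho(a)\rho(b)-\rho(ab)$ vanish on $L_nV+L_{-n}V$
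for large $n$. This space contains $\rho(I)V$, because $I\in[L_n,u^{-n}]$ by
\eqref{onto}. Finally $\rho(I)V=V$, because the only eigenvalue of $\rho(I)$ on
each $V_j$ is $\es_x(I)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $V$ be uniformly bounded. By Lemma \ref{weights},
\begin{equation}\label{split}
V=V^0\oplus V^+\oplus V^-,
\end{equation}
where the summands collect the weights $0$, $\es_x$ and $-\es_x$
respectively. They are graded submodules, being the generalized eigenspaces of
the central element $I$ for $0$, $1$ and $-1$. Lemma \ref{root} gives
$L_kV^0=0$ for $k\ne0$, so $V^0$ is trivial by \eqref{onto}. By Lemma
\ref{assoc}, $V^+$ and the graded dual of $V^-$ are unital graded $R$-modules
killed by $C$.

Let $W$ be any unital graded $R$-module with finite dimensional components.
Since $u$ is invertible, $W=\bigoplus_ku^kW_0$, and by \eqref{skew} the action
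is
\[
(u^if)(u^kw)=u^{i+k}(\tau^kf)w\qquad(w\in W_0).
\]
So all $W_k$ have the same dimension, the $R_0$-module $W_0$ determines $W$,
and a decomposition of $W_0$ induces one of $W$. Suppose that $W_0$ is
indecomposable. As $R_0$ is a product of $N$ copies of $\C[D]$, we then have
$W_0\cong\C^m$ with $f$ acting as $f_p(\alpha)$, for some $p$ and some
indecomposable $\alpha$. By \eqref{nat} this is the component
$t^0\otimes e_p\otimes\C^m$ of $V(m,\alpha)$. Hence $W\cong V(m,\alpha)$.

If $V$ is nontrivial and indecomposable, then $V=V^+$ or $V=V^-$. Taking for
$W$ the module $V$ or its graded dual, and using \eqref{dual}, we obtain (ii).

If $V$ is a nontrivial module of the intermediate series, then $V^+$ or $V^-$
is nonzero. That summand is nonzero in every degree, so it is all of $V$. The
corresponding $W_0$ has dimension $1$, and $V$ is some $V(\alpha)$ or
$\ol V(\alpha)$.

Finally, let $V$ be irreducible and quasifinite, and neither a highest nor a
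lowest weight module. Then $V$ is nontrivial, and it is uniformly bounded by
Lemma \ref{bounded}. By (ii) it is $V(m,\alpha)$ or $\ol V(m,\alpha)$. An
eigenvector $w$ of $\alpha$ gives the submodule
$\C[t,t^{-1}]\otimes\C^N\otimes w$, so $m=1$. This proves (i).
\end{proof}

\begin{remark}
The bound $K$ was needed only in Steps 2 and 3 of Lemma \ref{weights}. In any
quasifinite module we have $|S_k|\le\dim V_{j+k}+\dim V_{j-k}$, so both steps
remain valid when $\sum_{|j|\le n}\dim V_j=o(n^2)$. A quasifinite module with
this growth therefore has the decomposition \eqref{split}, and is uniformly
bounded up to a trivial direct summand.
\end{remark}

\end{document}
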